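\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fout}{f^{\mathrm{out}}}
\newcommand{\kF}{\kappa^{\mathrm{F}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Global Stability of Dynamical Transportation Networks\\ without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
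\maketitle

\begin{abstract}
We study the free-flow equilibrium of dynamical transportation networks of Cell Transmission type. Lovisari, Como, Rantzer and Savla proved that it is globally asymptotically stable when the inflows are strictly feasible and the dynamics are monotone. We remove the monotonicity assumption and determine what takes its place.

First, we show that on any topology it suffices that each cell receive the smaller of its supply and the demand directed to it. How this flow is shared among the upstream cells is irrelevant. The condition is also necessary: every continuous node model that violates it produces an unbounded queue in some acyclic network with strictly feasible inflow.

Then, we consider the first-in-first-out (FIFO) rule and its partial versions, which do violate it. If routes cross at most $k$ junctions with FIFO weight at most $\theta$, global stability holds at all loads below $(1-\theta)^k$, and this threshold is optimal. It holds at all loads below capacity if the other junctions are monotone and no junction with positive FIFO weight lies on an undirected cycle. Conversely, any such cycle destroys global stability for suitable data, after cells are subdivided and ramps are attached.

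Finally, we illustrate the results on an explicit network with six cells.
\end{abstract}

\section{Introduction}

Congestion on a road network is tolerable as long as it is temporary. A basic question about a traffic model is therefore whether queues are certain to disappear once the load on every road is below capacity. We address it for the networks of Lovisari, Como, Rantzer and Savla \cite{LCRS}, which extend the Cell Transmission Model \cite{D94,D95} to arbitrary topologies and junction rules.

In these networks, the inflows and turning preferences determine a vector $f^*$ of nominal flows. If $f^*$ is strictly smaller than the vector $C$ of capacities, there is a locally stable free-flow equilibrium. Theorem~2 of \cite{LCRS} states that it is globally asymptotically stable if the dynamics are monotone. The proof rests on the $\ell_1$ contraction principle of \cite{CLS}; see \cite{Como} for a survey. Monotonicity excludes many merging rules. It also excludes the FIFO diverge rule and the mixture of FIFO and non-FIFO behavior proposed in \cite{LCRS}. That paper shows that a FIFO ring can gridlock, remarks that global stability survives a small FIFO weight on some special topologies, and leaves the non-monotone case open.

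Several later works treat non-monotone dynamics. Coogan and Arcak studied equilibria of acyclic FIFO networks \cite{CA15}, and proved global stability for FIFO networks on polytrees by embedding them in a monotone system \cite{CA16}. With Kurzhanskiy, they extended the embedding to partial FIFO rules \cite{CAK}, where it gives a convergence test to be checked on each instance. Karafyllis and Papageorgiou \cite{KP} gave spectral sufficient conditions in discrete time, and Jafarpour and Coogan \cite{JC} estimated regions of attraction of FIFO networks. On the negative side, Jin \cite{Jin} analyzed persistent oscillations of a diverge-merge network in the kinematic wave model. The recent report \cite[Section 10.40.1]{LAIF} announces an acyclic FIFO network with five links that is not globally stable, and a Lyapunov proof of stability for FIFO polytrees and some networks with parallel paths.

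This paper makes three contributions, each with a matching converse.
\begin{itemize}
\item Theorem~\ref{thm:rules} identifies the junction rules for which $f^*<C$ implies global stability on every network. They are the work-conserving ones, in the sense of Definition~\ref{def:rules}. The positive part contains \cite[Theorem 2]{LCRS}, allows arbitrary time-varying and state-dependent priorities, and comes with a bound on the time needed to clear congestion.
\item Theorem~\ref{thm:load} gives the optimal load bound for networks with partial FIFO junctions, in terms of the number of such junctions on a route.
\item Theorem~\ref{thm:topology} identifies the road layouts on which the mixture rule, with any prescribed weights, is stable up to capacity. The positive part has both \cite[Theorem 2]{LCRS} and the stability of FIFO polytrees under strictly feasible inflows as special cases.
\end{itemize}

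Section~\ref{sec:model} describes the model. Section~\ref{sec:stability} contains the results, Section~\ref{sec:example} works out an example, and Section~\ref{sec:conclusions} lists what remains open. The construction of a periodic solution needed for Theorem~\ref{thm:topology} is postponed to Appendix~\ref{app}.

\subsection{Notation}

Inequalities, minima and positive parts $(\cdot)_+$ of vectors are taken entrywise, and $x<y$ means $x_i<y_i$ for all $i$. The transpose of $R$ is $R'$, the identity matrix is $I$, and $\one$ is the all-one vector. In a directed multigraph $\G=(\V,\E)$ without self-loops, link $i$ has tail $\sigma_i$ and head $\tau_i$. The sets of links entering and leaving a node $v$ are $\E_v^-$ and $\E_v^+$.

\section{Dynamical transportation networks}\label{sec:model}

We use the model of \cite{LCRS} with time-invariant cells, turning preferences and inflows. The cells are the links of $\G$. One node $w$ stands for the external world, and the other nodes are \emph{junctions}. The cells leaving $w$ form the set $\R$ of on-ramps, and those entering $w$ form the set $\R^o$ of off-ramps. Walks and cycles never pass through $w$. An \emph{undirected cycle} is a cycle when directions are ignored; two cells joining the same two junctions form one.

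Cell $i$ has a density $\rho_i\in[0,B_i]$, a strictly increasing demand function $d_i$ with $d_i(0)=0$, and a non-increasing supply function $s_i$ with $s_i(B_i)=0$. Both functions are Lipschitz, except that $B_i=s_i=+\infty$ on on-ramps. The capacity is $C_i=\sup_\rho\min\{d_i(\rho),s_i(\rho)\}$. We call a cell \emph{standard} if its demand is linear and, unless it is an on-ramp, its supply is affine, possibly truncated at a constant saturation level.

The turning preferences $R_{ij}\ge0$ vanish unless $\tau_i=\sigma_j\ne w$, and $\sum_jR_{ij}=1$ for $i\notin\R^o$. From each cell, an off-ramp can be reached through turns with $R_{ij}>0$. Thus $(I-R')^{-1}=\sum_{n\ge0}(R')^n$ exists. The demand directed to cell $j$ is
\[
D_j(\rho)=\sum\nolimits_iR_{ij}d_i(\rho_i).
\]
The inflow vector $\lambda\in\RR_+^\E$ is supported on $\R$. The dynamics are
\begin{equation}\label{eq:dyn}
\dot\rho_i=\fin_i(\rho,t)-\fout_i(\rho,t),\qquad i\in\E,
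\end{equation}
where $\fin_i=\lambda_i$ on on-ramps, $\fout_i=d_i$ on off-ramps, and otherwise $\fin_i=\sum_kf_{ki}$ and $\fout_i=\sum_jf_{ij}$. At each junction $v$, the flows $f_{ij}(\rho,t)$ satisfy, for $i\in\E_v^-$ and $j\in\E_v^+$,
\begin{gather}
0\le f_{ij}\le R_{ij}d_i,\qquad \fin_j\le s_j,\label{eq:bounds}\\
D_k\le s_k\ \text{ for all }k\in\E_v^+\quad\Longrightarrow\quad f_{ij}=R_{ij}d_i.\label{eq:free}
\end{gather}
When the premise of \eqref{eq:free} holds, $v$ is in \emph{free flow}. A solution is a locally absolutely continuous function that satisfies \eqref{eq:dyn} almost everywhere. Our stability statements concern all solutions, so uniqueness is not needed.

The nominal flows are $f^*=(I-R')^{-1}\lambda$. If $f^*<C$, the \emph{free-flow equilibrium} is $\rho_i^*=d_i^{-1}(f_i^*)$. It is globally asymptotically stable (GAS) if it is stable and every solution converges to it.

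\begin{definition}\label{def:rules}
A junction $v$ is \emph{work-conserving} if, at all states and times,
\[
\fin_j=\min\{D_j,s_j\}\qquad\text{for every }j\in\E_v^+.
\]
It is \emph{monotone} if its flows are time-invariant and Lipschitz, $\fin_j$ is non-decreasing in $\rho_k$ for $j\in\E_v^+$ and $k\ne j$, and $\fout_i$ is non-increasing in $\rho_k$ for $i\in\E_v^-$ and $k\ne i$.
\end{definition}

Theorem~2 of \cite{LCRS} concerns networks in which all junctions are monotone.

\begin{example}\label{ex:partial}
Put $\kappa_j=\min\{1,s_j/D_j\}$, with $\kappa_j=1$ if $D_j=0$, and $\kF_v=\min_{j\in\E_v^+}\kappa_j$. The \emph{partial FIFO rule} with weights $\theta_j\in[0,1]$ \cite[Example 3]{CAK} is
\[
f_{ij}=\big(\theta_j\kF_v+(1-\theta_j)\kappa_j\big)R_{ij}d_i .
\]
If all weights at $v$ equal $\theta_v$, this is the \emph{mixture rule} of \cite{LCRS}. The case $\theta_v=1$ is the FIFO rule. The case $\theta_v=0$ is the \emph{non-FIFO rule}, which is both monotone and work-conserving. At a junction with one outgoing cell, all these rules coincide. With two or more outgoing cells in use and $\theta_v>0$, the mixture rule is not work-conserving.
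\end{example}

\begin{example}
Every way of sharing $\min\{D_j,s_j\}$ among the incoming cells, subject to $0\le f_{ij}\le R_{ij}d_i$, defines a work-conserving junction. The priorities may depend on time and on the whole state. Such junctions need not be monotone. For instance, take the priority merge of \cite{D95} with incoming cells $1,2$ and give cell $1$ the priority $d_2/(d_1+d_2)$. When the supply $s$ is small, $\fout_1=sd_2/(d_1+d_2)$, which increases with $\rho_2$.
\end{example}

Most rules in the literature depend on the state only through demands and supplies; see, e.g., \cite{Tampere}. Accordingly, fix the turning preferences of a junction, with each outgoing cell chosen by some incoming cell. A \emph{node model} is a continuous map that assigns flows satisfying \eqref{eq:bounds} and \eqref{eq:free} to all nonnegative vectors of incoming demands and outgoing supplies.

\section{Stability analysis}\label{sec:stability}

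\subsection{A criterion for the clearing of congestion}

Call $\phi\in\RR_+^\E$ a \emph{reference flow} if $\lambda+R'\phi<\phi<C$. If $f^*<C$, then
\begin{equation}\label{eq:phi}
\phi=f^*+\varepsilon(I-R')^{-1}\one
\end{equation}
is a reference flow for small $\varepsilon>0$. Given a reference flow, we write
\[
x_i=d_i^{-1}(\phi_i),\qquad \I(\rho)=\{i\in\E:\rho_i>x_i\}.
\]

\begin{lemma}\label{lem:box}
Let $\phi$ be a reference flow. Then $f^*<\phi$, $s_i(x_i)>\phi_i$ for all $i$, and every junction is in free flow at every state $\rho\le x$. If every solution satisfies $\rho(t)\le x$ for all large $t$, then $\rho^*$ is GAS.
\end{lemma}

\begin{proof}
We have $\phi-f^*=(I-R')^{-1}(\phi-R'\phi-\lambda)>0$, so $\rho^*<x$. Since $\phi_i<C_i$, there is a density at which both $d_i$ and $s_i$ exceed $\phi_i$. It is larger than $x_i$, whence $s_i(x_i)>\phi_i$. For $\rho\le x$ we get $D_j\le(R'\phi)_j<s_j$, which is free flow.

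In this box, $\dot\rho=-(I-R')e$ with $e=d(\rho)-f^*$, and $e_i$ has the sign of $\rho_i-\rho_i^*$. Let $h=(I-R)^{-1}\one\ge\one$ and $W=\sum_ih_i|\rho_i-\rho_i^*|$. Almost everywhere,
\[
\dot W\le-\sum\nolimits_i(h-Rh)_i|e_i|=-\|e\|_1 .
\]
Small sublevel sets of $W$ lie in the box, so $\rho^*$ is stable. The box is compact and $e$ vanishes only at $\rho^*$, so every solution that stays in the box converges to $\rho^*$.
\end{proof}

The contraction principle of \cite{CLS,LCRS} compares two arbitrary trajectories, which is why it needs monotonicity. We keep only a one-sided version of it, comparing a trajectory with the single point $x$.

\begin{proposition}\label{prop:clear}
Let $\eta\in(0,1]^\E$, and let $\phi$ be a reference flow such that
\[
\varepsilon:=\min\nolimits_i\big(\eta_i\phi_i-\lambda_i-(R'\phi)_i\big)>0 .
\]
Suppose that, at all states and times, with $\I=\I(\rho)$,
\begin{equation}\label{eq:H}
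\sum_{i\in\I}f_{ij}\ \ge\ \sum_{i\in\I}\eta_iR_{ij}\phi_i\qquad\text{for every }j\notin\I.
\end{equation}
Then every solution satisfies $\rho(t)\le x$ for all $t\ge\|(\rho(0)-x)_+\|_1/\varepsilon$, and $\rho^*$ is GAS.
\end{proposition}

\begin{proof}
Let $V(t)=\|(\rho(t)-x)_+\|_1$. Almost everywhere, $\dot V=\sum_{i\in\I}\dot\rho_i$. Flows between cells of $\I$ cancel in this sum. Moreover, $f_{ki}\le R_{ki}\phi_k$ for $k\notin\I$, and $d_i>\phi_i$ for $i\in\I$. Hence
\begin{align*}
\dot V&=\sum_{i\in\I}\lambda_i+\sum_{k\notin\I,\,i\in\I}f_{ki}-\sum_{i\in\I,\,j\notin\I}f_{ij}-\sum_{i\in\I\cap\R^o}d_i\\
&\le\sum_{i\in\I}\lambda_i+\sum_{k\notin\I,\,i\in\I}R_{ki}\phi_k-\sum_{i\in\I}\eta_i\phi_i\Big(1-\sum_{j\in\I}R_{ij}\Big)\\
&\le\sum_{i\in\I}\big(\lambda_i+(R'\phi)_i-\eta_i\phi_i\big)\le-\varepsilon|\I|.
\end{align*}
So $V$ decreases at rate at least $\varepsilon$ while it is positive, and then remains zero. Lemma~\ref{lem:box} concludes the proof.
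\end{proof}

\begin{lemma}\label{lem:H}
Let $\phi$ be a reference flow and $v$ a junction. Inequality \eqref{eq:H} holds for all $j\in\E_v^+\setminus\I$,
\begin{enumerate}
\item[(i)] with $\eta_i=1$ on $\E_v^-$, if $v$ is work-conserving or monotone;
\item[(ii)] with $\eta_i=1-\theta$ on $\E_v^-$, if $v$ follows a partial FIFO rule with weights at most $\theta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\min\{d(\rho),\phi\}$ and $j\in\E_v^+\setminus\I$. We claim that $\fin_j\ge(R'm)_j$ in case (i). If $v$ is work-conserving, this follows from $D_j\ge(R'm)_j$ and $s_j(\rho_j)\ge s_j(x_j)>\phi_j>(R'm)_j$. If $v$ is monotone, compare $\rho$ with the free-flow state $\min\{\rho,x\}$, which has the same $j$-th entry. This gives $\fin_j(\rho)\ge\fin_j(\min\{\rho,x\})=(R'm)_j$.

Now subtract the inequalities $f_{kj}\le R_{kj}m_k$ for $k\notin\I$. Since $m_i=\phi_i$ on $\I$, we obtain (i). In case (ii), each $f_{ij}$ is at least $1-\theta$ times its value under the non-FIFO rule, to which (i) applies.
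\end{proof}

\subsection{The junction rules that guarantee stability}

\begin{theorem}\label{thm:rules}
\leavevmode
\begin{enumerate}
\item[(i)] Let every junction be work-conserving or monotone. If $f^*<C$, then $\rho^*$ is GAS.
\item[(ii)] Let $F$ be a node model that is not work-conserving, and let $\theta\in[0,1)$. There is an acyclic network of standard cells with $f^*<C$ in which a queue grows linearly along some solution. One of its three junctions follows $F$, and the other two follow the mixture rule with weight $\theta$.
\end{enumerate}
\end{theorem}

Taking $\theta=0$, we see that a node model can be placed in any non-FIFO network without loss of global stability if and only if it is work-conserving. In particular, a node model that is monotone for all choices of cells is work-conserving.

Our counterexamples are built by choosing the flows first and the cells afterwards. A cell with demand $\nu\rho$ and supply $s+\omega(d/\nu-\rho)$ has demand $d$ and supply $s$ at the density $d/\nu$, and its capacity is $(\omega d+\nu s)/(\nu+\omega)$. Therefore:
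\begin{equation}\label{eq:fit}
\parbox{0.85\textwidth}{any pair $(d,s)\ne(0,0)$ of nonnegative numbers is the demand and supply, at some density, of a standard cell with capacity arbitrarily close to $\max\{d,s\}$.}
\end{equation}
Call $z\in\RR_+^\E$ \emph{balanced} if $\sum_{\E_u^-}z_i=\sum_{\E_u^+}z_j$ at every junction $u$.

\begin{lemma}\label{lem:real}
Let one junction $v$ follow a given node model, and let every other junction $u$ follow the mixture rule with weight $\theta_u<1$. Assume that each cell leads to an off-ramp by a path that makes only turns of positive preference at $v$. Let $q>0$ and $z\ge0$ be balanced, with $q_j=\sum_iR_{ij}q_i$ for $j\in\E_v^+$. Suppose that:
\begin{enumerate}
\item[(a)] there are demands $d_i>q_i$, $i\in\E_v^-$, and supplies $s_j$, $j\in\E_v^+$, at which the node model gives the outflows $z_i$ and the inflows $z_j$, and $s_j>q_j$ for the off-ramps $j\in\E_v^+$;
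\item[(b)] $z_i>0$ if $i$ enters a junction $u\ne v$, and $z_j>q_j$ if $j$ is an off-ramp leaving a junction $u\ne v$;
\item[(c)] on each on-ramp $i$, either $z_i=q_i$, or $z_i<q_i$ and $i$ is the only cell entering a junction $u\ne v$.
\end{enumerate}
Then there are standard cells, inflows and turning preferences at the other junctions such that $f^*=q<C$, and a solution along which each cell $i$ has the constant outflow $z_i$. Along it, $\dot\rho_i=q_i-z_i$ on the on-ramps, and all other densities are constant.
\end{lemma}

\begin{proof}
Put $\lambda_i=q_i$ on the on-ramps. At $u\ne v$, put $R_{ij}=r_j:=q_j/\sum_{k\in\E_u^+}q_k$. Then $f^*=q$. Let $Z=\sum_{i\in\E_u^-}z_i$ and $\mu=\min_{j\in\E_u^+}z_j/r_j$. For a large constant $K$, prescribe
\[
d_i=Kz_i\quad(i\in\E_u^-),\qquad s_j=\frac{z_j-\theta_u\mu r_j}{1-\theta_u}\ge z_j\quad(j\in\E_u^+).
\]
Then $\min_js_j/r_j=\mu$ and $D_j=KZr_j\ge s_j$. Hence $\kF_u=\mu/(KZ)$, and
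\begin{equation}\label{eq:realflow}
\fin_j=\theta_u\mu r_j+(1-\theta_u)s_j=z_j.
\end{equation}
The incoming cells share the total flow $Z$ in proportion to their demands, so $\fout_i=z_i$. At $v$, use the values in (a). On the off-ramps, prescribe $d_j=z_j$.

Every cell other than an on-ramp now has a prescribed pair with $\max\{d_i,s_i\}>q_i$. By \eqref{eq:fit}, it can be realized with $C_i>q_i$. Give the on-ramps the demand function $\rho$ and the initial density $d_i$. If $z_i<q_i$ on an on-ramp, its demand grows. By (c), this amounts to increasing $K$ at its junction, which does not affect \eqref{eq:realflow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Point (i) follows from Proposition~\ref{prop:clear} and Lemma~\ref{lem:H}, with $\eta=\one$ and $\phi$ as in \eqref{eq:phi}.

For (ii), let $v$ follow $F$. Choose $(d,s)$ at which the inflows $z_j$ given by $F$ satisfy $z_j<\min\{D_j,s_j\}$ for some $j$. By continuity, we may assume $d,s>0$. Among the cells $j$ with this strict inequality, let $\J$ be the set of those with the smallest ratio $z_j/D_j$. Then $z_j>0$ for all $j\in\E_v^+\setminus\J$. Choose a number $p$ slightly above this smallest ratio, so that $p<1$ and
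\[
z_j<pD_j<s_j\qquad(j\in\J).
\]

The network is as follows. An on-ramp $0$ enters a junction, which feeds the cells of $\E_v^-$ and a bypass cell $b$. The cells of $\J$ are off-ramps. The cell $b$ and the cells of $\E_v^+\setminus\J$ merge into an off-ramp $e$.

Put $q_i=pd_i$ on $\E_v^-$, $q_j=pD_j$ on $\E_v^+$, and $q_b=1+\sum_{\E_v^+}z_j$. Determine $q_0$ and $q_e$ by balance. Let $\Delta=\sum_{j\in\J}(q_j-z_j)>0$. Define $z$ on $\E_v^-$ by $F$, and put
\[
z_e=q_e+\frac\Delta2,\qquad z_b=z_e-\sum_{j\in\E_v^+\setminus\J}z_j>0,\qquad z_0=z_e+\sum_{j\in\J}z_j=q_0-\frac\Delta2 .
\]
Then $z$ is balanced, and Lemma~\ref{lem:real} gives a solution with $\dot\rho_0=\Delta/2$.
\end{proof}

\subsection{The load that partial FIFO networks can carry}

By Theorem~\ref{thm:rules}, no positive FIFO weight is harmless on all networks. The next result measures the loss.

\begin{theorem}\label{thm:load}
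Let $\theta\in(0,1)$ and $k\ge1$. Consider the networks in which the junctions of a set $\M$ follow partial FIFO rules with weights at most $\theta$, every other junction is work-conserving or monotone, and no directed walk visits $\M$ more than $k$ times.
\begin{enumerate}
\item[(i)] If $f^*<(1-\theta)^kC$, then $\rho^*$ is GAS.
\item[(ii)] For every $c\in((1-\theta)^k,1)$, there is an acyclic network of this kind, with standard cells and $f^*<cC$, that has an equilibrium other than $\rho^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\eta_i=1-\theta$ if $\tau_i\in\M$, and $\eta_i=1$ otherwise. Let $H=\mathrm{diag}(\eta)$ and
\[
\phi=\sum_{n\ge0}(H^{-1}R')^nH^{-1}(\lambda+\varepsilon\one).
\]
Expand the terms as sums over walks. Each walk collects at most $k$ factors $(1-\theta)^{-1}$. So the series converges, and $\phi\le(1-\theta)^{-k}(I-R')^{-1}(\lambda+\varepsilon\one)<C$ for small $\varepsilon>0$. Since $H\phi=\lambda+R'\phi+\varepsilon\one$, Proposition~\ref{prop:clear} and Lemma~\ref{lem:H} apply.

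(ii) Let $p>0$ be small. For $l=1,\dots,k$, a junction of $\M$ has one incoming cell $i_l$ and three outgoing cells:
\begin{itemize}
\item the cell $i_{l+1}$, with preference $p$ and weight $0$;
\item a cell $a_l$, with preference $p^{k+1}$ and weight $\theta$;
\item an off-ramp $o_l$, with preference $1-p-p^{k+1}$ and weight $\theta$.
\end{itemize}
The cell $i_1$ is an on-ramp with inflow $1$. The cells $i_{k+1},a_1,\dots,a_k$ merge into an off-ramp $e$ under the non-FIFO rule. Thus $f_e^*=p^k(1+O(p))$.

Let $i_l$ have demand $d_l$, let $a_l$ have supply $p^{k+2}d_l$, and let $i_{l+1}$ and $o_l$ have large supplies. Then $\kF=p$, and the three inflows, in the order above, are
\[
pd_l,\qquad p^{k+2}d_l,\qquad(1-\theta+\theta p)(1-p-p^{k+1})d_l .
\]
Their sum is $\chi d_l$, where $\chi\to1-\theta$ as $p\to0$. Choose $d_l=\chi^{-1}(p/\chi)^{l-1}$. Then $i_l$ carries the flow $(p/\chi)^{l-1}$ at both ends, and the total flow arriving at the merge is $z_e=(p/\chi)^k(1+O(p))$.

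Give each cell entering the merge a demand equal to $K$ times its flow, with $K$ large. Give each off-ramp a demand equal to its flow, and give $e$ the supply $z_e$. These values describe an equilibrium, and $C_e=z_e$. Every other cell has a demand or a supply as large as we like, or is the on-ramp, which we give a linear demand. By \eqref{eq:fit}, we can arrange $f_i^*<cC_i$ for all $i\ne e$. Finally, $f_e^*/C_e\to(1-\theta)^k<c$ as $p\to0$. The equilibrium is not $\rho^*$, because $z_e>f_e^*$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:clear} also covers partial FIFO junctions on directed cycles. For any reference flow $\phi$, it gives global stability whenever the weights are smaller than $1-\max_i(\lambda+R'\phi)_i/\phi_i$. Hence the assertion on small weights in \cite[Remark 3]{LCRS} holds on every topology, with an explicit bound.
\end{remark}

\subsection{The layouts on which FIFO junctions are harmless}

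Suppose that each junction of $\G$ carries a mixture weight $\theta_v\in[0,1]$. A \emph{refinement} is obtained by repeating two operations: subdividing a cell by a new junction of weight $0$, and attaching an on-ramp or an off-ramp to a junction. Neither operation changes which junctions of positive weight lie on undirected cycles.

\begin{theorem}\label{thm:topology}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\M$ be a set of junctions, none of which lies on an undirected cycle. Suppose that the junctions outside $\M$ are monotone, and that at each $v\in\M$ the flows are at least as large as FIFO flows, in the sense that
\[
\fout_i(\rho,t)\ge\kF_v(\rho)d_i(\rho_i)\qquad(i\in\E_v^-).
\]
If $f^*<C$, then $\rho^*$ is GAS.
\item[(ii)] Let the junctions of $\G$ carry arbitrary mixture weights, and suppose that a junction of positive weight lies on an undirected cycle. Then there are a refinement, standard cells, turning preferences and inflows with $f^*<C$, for which the mixture dynamics have an equilibrium other than $\rho^*$ or a nonconstant periodic solution.
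\end{enumerate}
\end{theorem}

Point (i) covers all partial FIFO rules, even with time-varying weights, and the rest of the network may contain any cycles. Thus, under the mixture rule, $f^*<C$ implies global stability on all refinements and for all data \emph{if and only if} no junction of positive weight lies on an undirected cycle.

The proof of (i) bounds the dynamics by a cooperative system that does not conserve mass, in the spirit of \cite{CA16,CAK}. Its second step is a variant of the fluctuation lemma \cite{HHG}.

\begin{proof}[Proof of Theorem~\ref{thm:topology}(i)]
Let $\phi$ be as in \eqref{eq:phi}, and put $\psi=\lambda+R'\phi=\phi-\varepsilon\one$. Define
\[
Y_i=\begin{cases}\min\{D_i,s_i\},&\sigma_i\in\M,\\ \fin_i,&\sigma_i\notin\M,\end{cases}
\qquad
Z_i=\begin{cases}\kF_{\tau_i}d_i,&\tau_i\in\M,\\ \fout_i,&\tau_i\notin\M,\end{cases}
\qquad G_i=Y_i-Z_i .
\]
Then $\dot\rho_i\le G_i(\rho)$. Each $\kF_v$ is non-increasing in every density and at most $1$. Together with the monotonicity and Lipschitz assumptions, this gives a constant $L$ such that
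\begin{equation}\label{eq:coop}
G_i(\rho)\le G_i(\hat\rho)+L(\hat\rho_i-\rho_i)\qquad\text{whenever }\rho\le\hat\rho.
\end{equation}

\emph{Step 1: if $G_i(\hat\rho)>-\varepsilon$ for all $i$, then $\hat\rho\le x$.}
Suppose that $\I=\I(\hat\rho)$ is nonempty, and evaluate everything at $\hat\rho$. To each cell $i\in\I$, assign the \emph{surplus} $Y_i-\psi_i$ at its tail and the surplus $\phi_i-Z_i$ at its head. The two surpluses of a cell add up to $G_i+\varepsilon>0$. We make three observations.

(A) Every surplus at $w$ is nonpositive. Indeed, $Y_i=\psi_i$ on on-ramps, and $Z_i=d_i>\phi_i$ on off-ramps in $\I$.

(B) At a junction $v\notin\M$, the sum of the surpluses is nonpositive. Indeed, with indices ranging over the cells at $v$, Lemma~\ref{lem:H} gives
\begin{align*}
\sum_{j\in\I\cap\E_v^+}Y_j-\sum_{i\in\I\cap\E_v^-}Z_i&=\sum_{k\notin\I,\,j\in\I}f_{kj}-\sum_{i\in\I,\,j\notin\I}f_{ij}\\
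&\le\sum_{k\notin\I,\,j\in\I}R_{kj}\phi_k-\sum_{i\in\I,\,j\notin\I}R_{ij}\phi_i=\sum_{j\in\I\cap\E_v^+}\psi_j-\sum_{i\in\I\cap\E_v^-}\phi_i .
\end{align*}

(C) If a junction $v\in\M$ is an end of some cell of $\I$, then some surplus at $v$ is nonpositive. Suppose instead that all are positive. Then $s_j>\psi_j$ for every $j\in\E_v^+$: for $j\in\I$ because $Y_j>\psi_j$, and for $j\notin\I$ by Lemma~\ref{lem:box}. Some incoming cell belongs to $\I$, since otherwise $D_j\le\psi_j$ for all $j\in\E_v^+$, and no surplus at $v$ could be positive. Let $i\in\E_v^-$ maximize $u=d_i/\phi_i$, so that $u>1$ and $i\in\I$. For all $j\in\E_v^+$ we have $D_j\le u\psi_j\le us_j$. Hence $\kF_v\ge1/u$ and $Z_i\ge\phi_i$, a contradiction.

Partition the cells into \emph{blocks}, by the equivalence relation generated by sharing a junction outside $\M$. Let $\Gamma$ be the bipartite multigraph whose vertices are the blocks and the junctions of $\M$, with one edge for each end of a cell at a junction of $\M$. A cycle of $\Gamma$, even of length two, would give an undirected cycle of $\G$ through a junction of $\M$. So $\Gamma$ is a forest.

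If a block meets $\I$, the total surplus of its cells is positive. By (A) and (B), the block is then incident with an edge of $\Gamma$ of positive surplus. Follow this edge to a junction of $\M$. By (C), we can leave that junction along an edge of nonpositive surplus, and we arrive at a block that meets $\I$. Repeating this gives an infinite walk in $\Gamma$ whose consecutive edges are distinct. No such walk exists in a finite forest.

\emph{Step 2: every solution eventually satisfies $\rho(t)\le x$.}
Let $\bar\rho_i=\limsup_{t\to\infty}\rho_i(t)$ and $\U=\{i:\bar\rho_i=+\infty\}$. Fix $\delta>0$ with $(1+2L)\delta<\varepsilon$. For $i\notin\U$, put $\hat\rho_i=\min\{\bar\rho_i+\delta,B_i\}$, and choose $T_0$ such that $\rho_i(t)\le\hat\rho_i$ for all these $i$ and all $t\ge T_0$.

For each $i\notin\U$, there is a time $t_i\ge T_0$ at which \eqref{eq:dyn} holds, $\rho_i(t_i)>\bar\rho_i-\delta$ and $\dot\rho_i(t_i)\ge-\delta$. Otherwise $(\rho_i-\bar\rho_i+\delta)_+$ would vanish after a finite time, contrary to the definition of $\bar\rho_i$. Next, choose $T$ larger than these times and so large that
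\[
\hat\rho_i:=\max_{T_0\le t\le T}\rho_i(t)>\max\{x_i,\rho_i(T_0)\}+\delta\qquad(i\in\U).
\]
For $i\in\U$, the density rises from $\hat\rho_i-\delta$ to $\hat\rho_i$ within $[T_0,T]$. So there is $t_i\in[T_0,T]$ at which \eqref{eq:dyn} holds, $\rho_i(t_i)>\hat\rho_i-\delta$ and $\dot\rho_i(t_i)\ge0$.

For every $i$ we have $\rho(t_i)\le\hat\rho$, so \eqref{eq:coop} gives $G_i(\hat\rho)\ge-\delta-2L\delta>-\varepsilon$. By Step~1, $\hat\rho\le x$. Hence $\U$ is empty and $\rho(t)\le x$ for $t\ge T_0$. Lemma~\ref{lem:box} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}(ii)]
Fix an undirected cycle through a junction of positive weight. Call a junction of the cycle a \emph{fork} if both of its cycle cells leave it, a \emph{join} if both enter it, and a \emph{transit} otherwise.

We use only the cells of the cycle and the ramps that we attach to it. The other cells are closed as follows. Give the original on-ramps zero inflow. At a junction of the cycle, give zero preference to the unused outgoing cells, and let the unused incoming cells copy the preferences of a used one. At every other junction, attach an off-ramp and direct all traffic to it. The unused cells then stay empty and do not affect the others. A junction with only one used outgoing cell behaves as if its weight were $0$.

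If some fork has positive weight, Appendix~\ref{app} constructs a periodic solution. So assume that all forks have weight $0$, and let $v$ be a transit or a join of weight $\theta>0$. Subdivide every cell of the cycle once, and attach an on-ramp and an off-ramp to each new junction. Attach an on-ramp to each fork, and an off-ramp to each join other than $v$. We prepare $v$ for Lemma~\ref{lem:real}.
\begin{itemize}
\item If $v$ is a transit, attach one off-ramp and split the demand evenly. Take $q=2$ on the incoming cell and $q=1$ on both outgoing cells. Take the demand $2+\theta$, the supply $1/2$ on the cycle, and the supply $3$ on the off-ramp. The off-ramp then receives $\theta/2+(1-\theta)(1+\theta/2)=1-\theta^2/2$.
\item If $v$ is a join, attach two off-ramps, and give the two incoming cells the preferences $(1-p,p)$ and $(p,1-p)$. Take $q=1$ on all four cells, the demands $(2,1+p)$ and the supplies $(1+p,3)$. As $p\to0$, the inflows of the off-ramps tend to $(1,1-\theta/2)$. Fix $p>0$ so small that their sum is less than $2$.
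\end{itemize}
In both cases, the resulting flows $z$ satisfy (a), and the off-ramps of $v$ have a total deficit $\Delta=\sum(q_j-z_j)\in(0,2]$. On the two cycle cells at $v$, both $q$ and $z$ lie in $(0,2]$.

Put $q=10$ on the other cycle cells and on the on-ramps of the new junctions. Balance determines positive values of $q$ on the remaining ramps. Put $z=q$ on all on-ramps. Share the amount $\Delta$ equally among the off-ramps not at $v$, and let $z$ exceed $q$ on each by its share.

The remaining cycle cells form a path. The total flow of $z$ into this path equals the total flow out of it, so $z$ extends to a balanced vector. On the path, $|z-q|\le2+\Delta\le4$, so $z>0$. Lemma~\ref{lem:real} now gives an equilibrium with flows $z\ne f^*$.
\end{proof}

\section{A numerical example}\label{sec:example}

An on-ramp $1$ with inflow $40$ splits evenly into cells $2$ and $3$. Cell $2$ splits evenly into cell $4$ and an off-ramp $5$. Cells $3$ and $4$ merge into an off-ramp $6$. All cells have $d_i=\rho_i$ and $s_i=B_i-\rho_i$, and all junctions follow the mixture rule with the same weight $\theta$.
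\begin{center}
\begin{tabular}{c|cccccc}
cell&1&2&3&4&5&6\\\hline
$B_i$&$\infty$&42&186&25&25&62\\
$C_i$&$\infty$&21&93&12.5&12.5&31\\
$f_i^*$&40&20&20&10&10&30\\\hline
$\rho_i(t)$&$164+2t$&30&104&20&7&31\\
$\fout_i$&38&12&26&5&7&31
\end{tabular}
\end{center}
The network is acyclic and $f^*<C$. For $\theta=0.8$, the intermediate weight used in the simulations of \cite{LCRS}, the last two rows describe an exact solution. Indeed, the supplies of cells $2,\dots,6$ are $12,82,5,18,31$. The first junction delivers $12$ to cell $2$ and $0.8\cdot12+0.2\cdot82=26$ to cell $3$. The second delivers $5$ to cell $4$ and $0.8\cdot5+0.2\cdot15=7$ to cell $5$. The merge accepts one quarter of each demand. The queue on the on-ramp thus grows without bound.

For $\theta\le0.02$, on the other hand, $\rho^*$ is GAS. To see this, take $\eta_1=\eta_2=0.98$ and $\eta_i=1$ otherwise. The solution of $\eta_i\phi_i=\lambda_i+(R'\phi)_i$ has $\phi_2<20.9$ and $\phi_6<30.9$, and satisfies $\phi<C$. So Proposition~\ref{prop:clear} applies to a slightly larger vector. If cell $3$ is turned into an off-ramp, the undirected cycle disappears, and Theorem~\ref{thm:topology} gives global stability for every $\theta\in[0,1]$.

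\section{Conclusions}\label{sec:conclusions}

Monotonicity is not needed for the global stability of the free-flow equilibrium. Among node models, work conservation is the exact condition for stability on all networks. For partial FIFO rules, we found the optimal load bound in terms of the number of such junctions on a route. For the mixture rule, we found the layouts on which no capacity is lost.

Some questions remain. The example in Theorem~\ref{thm:load}(ii) gives different weights to the outgoing cells of a junction, and we do not know whether the exponent $k$ is optimal when these weights must be equal. Theorem~\ref{thm:topology}(ii) allows refinements, so it does not classify graphs with a fixed set of cells. Finally, we have not treated inflows at or above capacity.

\appendix
\section{Technical results}\label{app}

We complete the proof of Theorem~\ref{thm:topology}(ii) when some fork has positive weight. Call such forks \emph{active}. The idea is that an oscillating flow, clipped by a saturated off-ramp, leaves a surplus on the road. This surplus keeps the following joins congested, and the congestion carries the oscillation to the next active fork, which amplifies it. We match the first harmonic and control the others by a fixed-point argument, as in the justification of the describing function method \cite{BF}.

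All functions of time below are continuous and $2\pi$-periodic. We write $\bar y$ for the mean, $\hat y_k$ for the Fourier coefficients and $\|y\|$ for the supremum norm. Let $\Lambda_ay$ be the periodic solution of $\dot\xi=a(y-\xi)$, and put $\Lambda=\Lambda_1$. The operator $\Lambda_a$ preserves order, constants and means, has norm $1$, and multiplies $\hat y_k$ by $a/(a+\mathrm ik)$.

\subsection{The network and its intended regime}

Travel once around the cycle. The active forks cut it into arcs. The arc from an active fork $v$ to the next one, $v^+$ (possibly $v$ itself), consists of directed paths $F_1,H_1,\dots,F_n,H_n$, which we call roads. We travel with the traffic on $F_l$ and against it on $H_l$. The roads $F_l$ and $H_l$ end at a common join. For $l<n$, the roads $H_l$ and $F_{l+1}$ start at a common fork of weight $0$. The road $F_1$ starts at $v$, and $H_n$ starts at $v^+$. We suppress the dependence of parameters on the arc.

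Attach an on-ramp to each fork and an off-ramp to each join. Subdivide so that each $F_l$ has at least two cells, and let $L+1\ge3$ be the number of cells of the arc. Then insert $N+1$ further cells at the start of $F_1$, and attach an off-ramp to the head of the first one. Let $M\ge8$ be the largest value of $2^{2+L/2}$ over the arcs, and put $B=12M$.

Cells other than on-ramps have supply $B-\rho$, truncated on off-ramps at a level $S_0$ for the inserted one and $S_l$ at the $l$-th join. Their demand is $\rho$, with three exceptions: it is $2\rho$ on the first inserted cell, $a\rho$ on the other $N$ inserted cells, and $\nu\rho$ on the last cell of each $F_l$. Here $a\in[1,2]$ and $\nu\ge1$.

We look for a solution in which the supplies on the roads $F_l$ never bind, while those on the roads $H_l$ and at the joins always do. In this regime the dynamics read as follows.
\begin{enumerate}
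\item[(E1)] At an active fork of weight $\theta$, the preferences are $g/(1+g)$ for the $H$-road and $1/(1+g)$ for the $F$-road. The on-ramp has inflow $\lambda$ and demand $(1+g)Q$, where $Q=\beta\rho$. Write the supply of the $H$-road as $gP$. If $0<P<Q$, this road receives $gP$, the $F$-road receives $y=\theta P+(1-\theta)Q$, and $\dot Q=\beta(\lambda-gP-y)$.
\item[(E2)] The first inserted cell splits its demand evenly. The flow $u$ that it passes along the road equals its density, and $\dot u=y-u-\min\{u,S_0\}$. The next $N$ cells turn $u$ into $\Lambda_a^Nu$.
\item[(E3)] Every other cell of $F_l$, except the last, maps its inflow to its outflow by $\Lambda$. Every cell of $H_l$ maps its outflow to its inflow by $\Lambda$, and its density is $B$ minus its inflow.
\item[(E4)] At the $l$-th join, let $y_l$ and $b_l$ be the inflows of the last cells of $F_l$ and $H_l$, and let $\xi$ be the demand of the former. Their outflows are $z_l$ and $S_l-z_l$, where
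\[
z_l=\frac{S_l\,\xi}{\xi+B-b_l},\qquad \dot\xi=\nu(y_l-z_l).
\]
\item[(E5)] At a fork of weight $0$, the on-ramp has inflow $2$ and demand $2\rho$, split evenly. If the $H$-road takes $b$, then the $F$-road receives $\Lambda(2-b)$, provided that $b\le\Lambda(2-b)$.
\end{enumerate}

\subsection{The fixed-point map}

For $\varepsilon\in(0,1/2]$, let $\K$ be the set of tuples consisting of a pair $(P,Q)$ for each active fork and a function $b_l$ for each join, such that
\[
\bar P=M,\quad\|P-M-\cos t\|\le\varepsilon,\qquad\bar Q=M+3,\quad\|Q-M-3\|\le\varepsilon,
\]
and each $b_l$ is $B$-Lipschitz with values in $[0,B/2]$. This set is closed, bounded and convex, and $0<P<Q$ on it. Given a tuple, we propagate the signal along each arc. The constants are fixed in the order $(\gamma,\varepsilon,\delta_0)$, $N$, $\nu$, uniformly over $\K$. The parameters $a,g,S_l,\lambda$ will depend continuously on the tuple.

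\paragraph{Clipping.}
The flow $y$ in (E1) has mean $m=M+3(1-\theta)$, and $\|y-m-\theta\cos t\|\le\varepsilon$. Put $S_0=m/2+\gamma$ and $u=m/2+r$. Then (E2) becomes
\[
\dot r=(y-m)-r-\min\{r,\gamma\}.
\]
The right side has slope at most $-1$ in $r$. So there is a unique periodic solution. By comparison, it is $1$-Lipschitz in each of $y$ and $\gamma$ for the supremum norm, and $\|r\|\le\|y-m\|\le2$ for $\gamma\ge0$.

Consider first $\gamma=0$ and $y-m=\theta\cos t$. Then $r$ is not constant. Averaging the equation shows that $\bar r$ is the mean of $(-r)_+$, so $\bar r>0$, since otherwise $r\equiv0$. Multiplying the equation by $r-\bar r$ and averaging gives $\theta\operatorname{Re}\hat r_1\ge\overline{(r-\bar r)^2}>0$. By continuity, we can fix $\gamma,\varepsilon,\delta_0\in(0,1/2]$ such that, on all arcs and throughout $\K$,
\[
\bar r\ge\delta_0,\qquad\operatorname{Re}\hat r_1\ge\delta_0 .
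\]
Put $\delta_l=2^{-l}\delta_0$.

\paragraph{Filtering.}
For $a\in[1,2]$ we have $(a^2+1)/(a^2+k^2)\le5/(4+k^2)$ when $|k|\ge2$. Since $|\hat r_k|\le2$, it follows that
\[
\|\Lambda_a^Nu-\bar u-A\cos(t+\chi)\|\le\varepsilon_NA,\qquad\varepsilon_N=\frac1{\delta_0}\sum_{|k|\ge2}\Big(\frac5{4+k^2}\Big)^{N/2},
\]
where $A=2|\hat r_1|(1+a^{-2})^{-N/2}$ and $\chi=\arg\hat r_1-N\arctan(1/a)$. Both $\varepsilon_N$ and $A$ tend to $0$ uniformly as $N\to\infty$. Fix $N$ so large that
\[
2^{L/2}\varepsilon_N\le\varepsilon/2,\qquad A\le\delta_{n-1}/4,\qquad N\big(\pi/4-\arctan(1/2)\big)\ge3\pi .
\]
Since $|\arg\hat r_1|<\pi/2$, the last inequality lets us choose $a\in[1,2]$, continuously on $\K$, with $\chi-L\pi/4\equiv\pi\pmod{2\pi}$. Give the fork $v^+$ the parameter $g=2^{-L/2}A$. Then
\begin{equation}\label{eq:phase}
-\Lambda^L\big(A\cos(t+\chi)\big)=g\cos t,
\end{equation}
and $g$ is bounded below on $\K$ by some $g_0>0$.

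\paragraph{Passing the joins.}
Assign to the roads the following mean flows: $\bar u$ to $F_1$ after the clipping, $1-\delta_l$ to $H_l$ and $1+\delta_l$ to $F_{l+1}$ for $1\le l<n$, and $gM$ to $H_n$. Let $S_l$ be the sum of the values assigned to $F_l$ and $H_l$.

Now compute the flows successively by (E3)--(E5), using in (E4) the functions $b_l$ of the given tuple. Since $\bar z_l=\bar y_l$, the flows have the assigned means. We claim that, for $\nu$ large,
\begin{equation}\label{eq:fast}
\|z_l-y_l\|\le\frac{\varepsilon g_0}{2n}\qquad(l=1,\dots,n).
\end{equation}
As long as \eqref{eq:fast} holds at the preceding joins, each flow after the inserted cells differs from its mean by at most
\begin{equation}\label{eq:amp}
A+\varepsilon_NA+\varepsilon g/2\le2A\le\min\{gM/2,\ \delta_{n-1}/2\}.
\end{equation}
So these flows lie in $(0,3M]$, and the proviso in (E5) holds. Moreover, $y_l$ and $S_l-y_l$ are at least $\min\{g_0M/2,1/4\}$. The function $y_l$ is $3M$-Lipschitz, because it is an output of $\Lambda$.

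Consequently $\xi_0=(B-b_l)y_l/(S_l-y_l)$ is bounded, bounded away from $0$ and Lipschitz, uniformly on $\K$ and in $\nu$. In (E4), $z_l$ equals $y_l$ at $\xi=\xi_0$, and it increases in $\xi$ with slope bounded below on bounded sets. For any small $\zeta>0$ and all large $\nu$, the functions $\xi_0-\zeta$ and $\xi_0+\zeta$ are therefore a subsolution and a supersolution. A periodic solution lies between them. It is the only positive one, by strict monotonicity in $\xi$, and hence it depends continuously on the data. This proves \eqref{eq:fast} by induction on $l$. We also take $\nu$ so large that the density $\xi/\nu$ is at most $B/2$.

\paragraph{Closing the loop.}
If $z_l$ were equal to $y_l$, the oscillating part of $\Lambda_a^Nu$ would reach the entrance of $H_n$ after $L$ applications of $\Lambda$ and $2n-1$ changes of sign. Define the new $P$ at $v^+$ as the inflow of $H_n$ divided by $g$. It has mean $M$, and by \eqref{eq:phase} and \eqref{eq:fast},
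\[
\|P-M-\cos t\|\le(\varepsilon_NA+\varepsilon g_0/2)/g\le\varepsilon .
\]
Define the new $b_l$ as $\Lambda(S_l-z_l)$. It is $3M$-Lipschitz with values in $[0,3M]$.

Finally, at each active fork put $\lambda=gM+m$ and $\beta=\varepsilon/(6\pi)$, where $g$ comes from the arc ending there. Define the new $Q$ as the function with mean $M+3$ and derivative $\beta(\lambda-gP-y)$, computed from the old $P$ and $y$. This derivative has mean zero and modulus at most $3\beta$, so $\|Q-M-3\|\le\varepsilon$.

We have defined a continuous map from $\K$ to itself. Its image is uniformly Lipschitz, and hence relatively compact. By Schauder's theorem, it has a fixed point.

\subsection{Verification}

Freeze all parameters at their values at the fixed point. Then (E1)--(E5) hold simultaneously. Give each off-ramp the density obtained by applying $\Lambda$ to its inflow.

All flows in (E1)--(E5), the demands directed to the cells of the $F$-roads, and the levels $S_l$ are at most $3M=B/4$. The cells of the $F$-roads have supply at least $B/2$, so these supplies never bind. The cells of the $H$-roads have demand at least $3B/4$, so the supplies downstream of them always bind. The off-ramps have density at most $B/4$, so their supplies equal $S_l$. At the forks, the intended regime holds by $P<Q$ and \eqref{eq:amp}. We thus have a periodic solution of the mixture dynamics. It is not constant, because $\|P-M-\cos t\|\le1/2$.

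It remains to check that $f^*<C$. The off-ramps have capacities $S_l$, and all other used cells have capacity at least $B/2$. An active fork sends the nominal flow $(gM+m)/(1+g)\le m$ into its $F$-road, and at most $gm\le gM+3g$ into its $H$-road. Hence the inserted off-ramp has nominal flow at most $m/2<S_0$, and the rest of $F_1$ has nominal flow at most $m/2\le\bar u-\delta_0$. The roads starting at forks of weight $0$ have nominal flow $1$. At the $l$-th join, the capacity $S_l$ therefore exceeds the nominal flow by at least $\delta_{l-1}-\delta_l>0$ if $l<n$, and by at least $\delta_{n-1}-3g>0$ if $l=n$. So $f^*<C$. \qed

\end{document}
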